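\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\conn}[1]{\stackrel{#1}{\longleftrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Poisson asymptotics for the outlets and ponds\\ of 2D invasion percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the outlets and ponds of invasion percolation on the square lattice. For fixed $k$, Damron and Sapozhnikov found the tails of the weight of the $k^{th}$ outlet and of the volume of the $k^{th}$ pond, up to constants depending on $k$. We determine the dependence on $k$ and obtain asymptotic equalities. First we show that, for all $k$ and all $p>p_c$ close to $p_c$, exactly $k$ outlets have weight at least $p$ with probability $\theta(p)\,\Lambda^k/k!$ times $\exp(O(\min\{k,k^2/\Lambda\}))$. Here $\Lambda=\Lambda(p)$ is of the order of the logarithm of the correlation length. Next we prove corresponding asymptotics for the radii and volumes of the ponds. Finally we show that the $t^{th}$ moment of the number of outlets in an annulus is at most $(Ct/\log t)^t$, which is optimal; the previous bound was $(Ct)^{3t}$.
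\end{abstract}

\section{Introduction}

\subsection{The model}

Give the edges of $\Z^2$ independent weights $\tau_e$, uniform on $[0,1]$. Invasion percolation grows a graph from the origin by repeatedly adding the lightest edge that touches the current graph and does not yet belong to it. Call an edge $p$-\emph{open} if $\tau_e<p$. The $p$-open edges form Bernoulli percolation, with percolation probability $\theta(p)$ and critical point $p_c=1/2$.

Almost surely the invaded weights have upper limit $p_c$ and exceed $p_c$ infinitely often \cite{CCN}. There is therefore a heaviest invaded edge $\hat e_1$, a heaviest edge $\hat e_2$ among those invaded after $\hat e_1$, and so on. These edges are the \emph{outlets}, and their weights $\hat\tau_1>\hat\tau_2>\cdots$ decrease to $p_c$. The vertices reached before $\hat e_1$ form the first \emph{pond} $\hat V_1$. Those reached from $\hat e_{k-1}$ onwards and before $\hat e_k$ form the $k^{th}$ pond $\hat V_k$.

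The radius and the volume of the first pond have the same tails as those of a critical cluster, up to constants \cite{BJV}. Later ponds carry logarithmic corrections. This was shown for the radius by Damron, Sapozhnikov and V\'agv\"olgyi \cite{DSV}, and for the weight and the volume by Damron and Sapozhnikov \cite[Theorems 1.1 and 1.2]{DS}. In the notation of Section~\ref{secNot}, for each fixed $k$,
\begin{equation}\label{old}
\begin{gathered}
\P(\hat\tau_k<p)\asymp(\log L(p))^{k-1}\theta(p),\\
\P(\hat R_k\ge r)\asymp\P(|\hat V_k|\ge r^2\pi_r)\asymp(\log r)^{k-1}\pi_r ,
\end{gathered}
\end{equation}
as $p\downarrow p_c$ and $r\to\infty$. The constants depend on $k$ in an unspecified way. Theorem 1.3 of \cite{DS} bounds the $t^{th}$ moment of the number of outlets in an annulus by $(Ct)^{3t}$.

Later work in the plane has concerned typical behaviour. Variance bounds and a central limit theorem for the number of outlets in a box are proved in \cite{DS2}, and the scaling limit of the invasion on the triangular lattice is constructed in \cite{GPS2}. These results do not reach the rare events in \eqref{old}, for which we know of no sharper estimates.

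Much more is known on a regular tree \cite{AGHS,Goodman}. There the outlet weights form an explicit Markov chain, and the number of them above $p$ is exactly Poisson. The planar model has no such structure, because each pond constrains the shape of the next one.

In this paper we show that a Poisson formula holds in the plane all the same, with a quantitative error. Theorem~\ref{thmTau} treats the weights for all $k$, and Theorem~\ref{thmPonds} treats the ponds. Theorem~\ref{thmAnn} gives the true growth of the moments in an annulus.

\subsection{Notation}\label{secNot}

We write $|x|$ for the maximum norm, $B(x,r)=\{y:|y-x|\le r\}$, $\partial B(x,r)=\{y:|y-x|=r\}$ and $\Ann(x;r,R)=B(x,R)\setminus B(x,r)$, and we omit $x$ when it is the origin. A \emph{scale} is an integer $s\ge0$, and $A_s=\Ann(2^s,2^{s+1})$. Circuits surround the origin unless we say otherwise. The left or bottom endpoint of an edge $e$ is $e_x$. The dual edge $e^*$ is $p$-\emph{closed} if $e$ is not $p$-open. Connection by a $p$-open path is written $\conn{p}$. We use $\P_{cr}$ and $\leftrightarrow$ for critical percolation, and put $\pi_r=\P_{cr}(0\leftrightarrow\partial B(r))$.

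Let $\hat R_k=\max\{|x|:x\in\hat V_1\cup\dots\cup\hat V_k\}$, and let $\mathbf O(r,2r)$ be the number of outlets in $\Ann(r,2r)$. The correlation length $L(p)$ and its inverse $p_r$ are defined in Section~\ref{secCL}. We write $\log$ for $\log_2$. The positive constants $c,C$ may change from line to line. Except in \eqref{old}, neither they nor the constants implicit in $\asymp$ and $O(\cdot)$ depend on $k$.

\subsection{Main results}

\subsubsection{Weight of the $k^{th}$ outlet}

Let $N(p)$ be the number of outlets of weight at least $p$. Then $\{\hat\tau_k<p\}=\{N(p)<k\}$ and $\P(N(p)=0)=\theta(p)$. Put
\[
\Lambda(p)=\frac{\P(N(p)=1)}{\theta(p)} .
\]
By the case $k=2$ of \eqref{old}, $\Lambda(p)\asymp\log L(p)$ for $p$ close to $p_c$.

\begin{theorem}\label{thmTau}
There is $p_0>p_c$ such that, uniformly in $p\in(p_c,p_0)$ and $k\ge1$,
\begin{equation}\label{main}
\P(N(p)=k)=\theta(p)\,\frac{\Lambda(p)^k}{k!}\,
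\exp\Big\{O\Big(\min\Big\{k,\frac{k^2}{\Lambda(p)}\Big\}\Big)\Big\}.
\end{equation}
Consequently, in the same range,
\begin{equation}\label{main2}
\P(\hat\tau_k<p)=\theta(p)\,\frac{\Lambda(p)^{k-1}}{(k-1)!}\,
\exp\Big\{O\Big(\frac{k^2}{\Lambda(p)}\Big)\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The error factors tend to $1$ when $k=o(\sqrt{\log L(p)})$. For every $k$, however large, \eqref{main} places $\P(N(p)=k)/\theta(p)$ between $(c\log L(p))^k/k!$ and $(C\log L(p))^k/k!$.
\end{remark}

\begin{remark}
The theorem expresses all the tails through $\theta$ and the single function $\Lambda$. We do not prove that $\Lambda(p)/\log L(p)$ converges. That is a question about the near-critical scaling limit, which our arguments do not use. We also do not know whether the error $k^2/\Lambda(p)$ is of the right order.
\end{remark}

\subsubsection{Radii and volumes of the ponds}

The same function $\Lambda$ governs the ponds.

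\begin{theorem}\label{thmPonds}
Let $r\to\infty$ and $1\le k=o(\log r)$. Each of the ratios
\[
\frac{\P(\hat R_k\ge r)}{\P(\hat R_1\ge r)}\qquad\text{and}\qquad
\frac{\P(|\hat V_k|\ge r^2\pi_r)}{\P(|\hat V_1|\ge r^2\pi_r)}
\]
is equal to
\[
\frac{\Lambda(p_r)^{k-1}}{(k-1)!}\,\exp\Big\{O\Big(\frac{k^2}{\log r}\Big)+o(1)\Big\}.
\]
\end{theorem}

\subsubsection{Outlets in an annulus}

\begin{theorem}\label{thmAnn}
For all integers $r,t\ge1$,
\begin{equation}\label{annup}
\P(\mathbf O(r,2r)\ge t)\le Ct^{-ct},
\end{equation}
and this probability is at least $(c/t)^t$ if $r\ge Ct$. In particular,
\begin{equation}\label{annmom}
\sup_r\big(\E\,\mathbf O(r,2r)^t\big)^{1/t}\asymp\frac{t}{\log t},\qquad t\ge2 .
\end{equation}
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{secCL} lists the known estimates that we use and proves two lemmas about open circuits. Theorem~\ref{thmTau} is proved in Section~\ref{secTau}. We first bound the probability of a sequence of $k$ outlets, losing only a constant factor per outlet. We use this bound in a renewal equation to show that $\E z^{N(p)}$ has no zeros in a disc that does not depend on $p$, and we then extract the coefficients. Theorems~\ref{thmPonds} and \ref{thmAnn} are proved in Sections~\ref{secPonds} and \ref{secAnn}.

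\section{Correlation length and preliminary results}\label{secCL}

\subsection{Correlation length}

Fix a small $\varepsilon_0>0$ as in \cite{Kesten}. For $p\in(p_c,1)$, let $L(p)$ be the least $r\ge1$ for which $[0,r]^2$ has a $p$-open horizontal crossing with probability at least $1-\varepsilon_0$. Put $p_r=\sup\{p:L(p)>r\}$ and
\[
\ell(p)=\lfloor\log L(p)\rfloor,\qquad q_a=\sup\{p:L(p)\ge2^a\},\qquad I_a=[q_{a+1},q_a).
\]
Then $q_0=1$, and $\ell(p)=a$ exactly when $p\in I_a$. We use freely the Harris--FKG inequality, and the RSW bounds for open and closed crossings at distances up to a fixed multiple of the correlation length.

\subsection{Preliminary results}

Facts (P1)--(P3) below are standard; see \cite{Kesten,Nolin} and \cite[Section 2]{DS}.

\begin{enumerate}
\item[(P1)] For $1\le r\le R$, we have $c(r/R)^{1/2}\le\pi_R/\pi_r\le C(r/R)^c$. If $R\le2^{a+1}$ and $w\in[p_c,q_a]$, then $\P(B(r)\conn{w}\partial B(R))\asymp\pi_R/\pi_r$. Also $\theta(p)\asymp\pi_{L(p)}$.

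\item[(P2)] The probability that $B(R)$ contains a $q_{a+1}$-closed dual path of diameter at least $R/8$ is at most $C\exp(-c2^{-a}R)$. The same bound holds for the existence of a $q_{a+1}$-closed dual circuit of radius at least $R$.

\item[(P3)] Let $\alpha(r)$ be the critical probability of four alternating arms from an edge to distance $r$. There is $\eta\in(0,1/4)$ such that $\alpha(R)/\alpha(r)\ge c(r/R)^{2-4\eta}$ for $r\le R$, and
\[
(p-p_c)L(p)^2\alpha(L(p))\asymp1 .
\]
Hence $L(p_r)\asymp r$ and, for small $\delta$, $L(p_c+\delta/2)\asymp L(p_c+\delta)$ and $\log L(p_c+\delta)\asymp\log(1/\delta)$.

\item[(P4)] (Four arms at two levels; \cite[Section 6]{DSV}, based on the arm separation of \cite{Kesten}.) If $u,v\in[p_c,q_a]$ and $r<R\le2^a$, then $\Ann(r,R)$ is crossed by two $u$-open paths and two $v$-closed dual paths, in alternating order, with probability at most $C\alpha(R)/\alpha(r)$.

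Conversely, let $r=L(v)$ be large and let $e$ be an edge of $B(r)$. With probability at least $c\alpha(r)$ the following paths exist in $B(3r)\setminus\{e\}$. Two $p_c$-open paths join the ends of $e$ to the left and right sides, and two $v$-closed dual paths join the ends of $e^*$ to the top and bottom. Outside $B(2r)$, the open paths stay within distance $r$ of the horizontal axis and the closed paths within distance $r$ of the vertical axis.

\item[(P5)] For $R\ge2^a$, the probability that some $q_a$-open cluster has more than $tR^2\pi_{2^a}$ vertices in $B(R)$ is at most $Ce^{-ct}$. Indeed, by (P1) the largest such intersection has second moment at most $\sum_{x,y\in B(R)}\P(x\conn{q_a}y)\le CR^4\pi_{2^a}^2$, and it has an exponential tail on the scale of its typical value \cite[Section 2]{Hutchcroft}.

With probability at least $c$, at least $c\rho^2\pi_\rho$ vertices of $B(\rho/2)$ are joined to $\partial B(2\rho)$ by $p_c$-open paths. This is the second moment estimate of \cite{KestenIIC}.
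\end{enumerate}

\subsection{Open circuits}

Let $\Gamma$ be a circuit, or $\Gamma=\infty$. For a vertex $v$, let $W_\Gamma(v)=\inf\{q:v\conn{q}\Gamma\}$. Start from $y_0=0$. As long as $W_\Gamma(y_{i-1})>p_c$, let $e_i$ be the edge of weight $\tau_i=W_\Gamma(y_{i-1})$, let $V_i$ be the $\tau_i$-open cluster of $y_{i-1}$, and let $y_i$ be the end of $e_i$ that is not in $V_i$. Then $y_i\conn{\tau_i}\Gamma$ and $\tau_1>\tau_2>\cdots$. We call the $e_i$ the $\Gamma$-\emph{outlets}. For $\Gamma=\infty$ this is the usual description of the invasion: almost surely $e_i=\hat e_i$ and $V_i=\hat V_i$.

\begin{lemma}\label{split}
Let $\gamma$ be a $p_c$-open circuit inside $\Gamma$, and let $w=\min_{v\in\gamma}W_\Gamma(v)$. The $\Gamma$-outlets are the $\gamma$-outlets of weight greater than $w$, followed by a sequence of edges outside $\gamma$ that is determined by the weights outside $\gamma$. This sequence is empty if $w\le p_c$. Otherwise its first edge has weight $w$, the pond of that edge contains $\gamma$, earlier ponds lie inside $\gamma$, and later ponds lie outside $\gamma$.
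\end{lemma}

\begin{proof}
For $v$ on or inside $\gamma$ we have $W_\Gamma(v)\vee p_c=W_\gamma(v)\vee w\vee p_c$. So the two recursions agree while $W_\gamma(y_{i-1})>w\vee p_c$. When this first fails, either $w\le p_c$ and both stop, or $\tau_i=w$ and $V_i\supset\gamma$. All later vertices $y_j$ have $W_\Gamma(y_j)<w$, so their ponds and their optimal paths avoid $\gamma$.
\end{proof}

The next lemma is a quantitative form of Kesten's construction of the incipient infinite cluster \cite{KestenIIC}. The coupling in its proof is known; see \cite{GPS1,Hillairet}.

\begin{lemma}\label{ratio}
Let $r<R<R'$, and let $\gamma\subset B(r)$ and $\Delta\subset\Ann(R,R')$ be circuits. Then
\[
\frac{\P_{cr}(\gamma\leftrightarrow\Delta)}{\P_{cr}(0\leftrightarrow\Delta)}
=\frac{\P_{cr}(\gamma\leftrightarrow\partial B(R))}{\pi_R}
\Big(1+O\big((r/R)^c(R'/R)^{1/2}\big)\Big).
\]
\end{lemma}

\begin{proof}
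Let $\omega$, $\omega_1$ and $\omega_2$ have laws $\P_{cr}$, $\P_{cr}(\cdot\mid\gamma\leftrightarrow\partial B(R))$ and $\P_{cr}(\cdot\mid0\leftrightarrow\partial B(R))$. Sample them one edge at a time with common uniform variables. By the FKG inequality, $\omega\le\omega_1,\omega_2$ on the sampled edges. Explore outwards from $B(r)$ along the closed dual paths of $\omega$. Except with probability $C(r/R)^c$, this finds an $\omega$-open circuit $\sigma\subset\Ann(r,R)$ without examining any edge outside it. Sample the remaining edges inside $\sigma$. Outside $\sigma$, both $\omega_1$ and $\omega_2$ now have law $\P_{cr}(\cdot\mid\sigma\leftrightarrow\partial B(R))$, and we take them equal. Hence
\[
\big|\P_{cr}(\gamma\leftrightarrow\Delta\mid\gamma\leftrightarrow\partial B(R))
-\P_{cr}(0\leftrightarrow\Delta\mid0\leftrightarrow\partial B(R))\big|\le C(r/R)^c .
\]
The second conditional probability is at least $c(R/R')^{1/2}$ by (P1).
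\end{proof}

\section{Proof of Theorem~\ref{thmTau}}\label{secTau}

\subsection{Upper bound}

For an edge $e$ with $\tau_e>p_c$, define its \emph{class} $a(e)=\ell(\tau_e)$, its spatial scale $b(e)=\lfloor\log(|e_x|\vee1)\rfloor$, and the interval of integers
\[
J(e)=[\,a(e)\wedge b(e)-5,\ a(e)\vee b(e)+5\,].
\]
Given a family of such edges, let $J$ be the union of their intervals. A scale $s$ is \emph{free} for the family if $s\notin J$ and $A_s$ contains a $p_c$-open circuit.

Edges $e_1,\dots,e_k$, $k\ge0$, with weights $\tau_1>\dots>\tau_k>p_c$ form an $n$-\emph{chain} if there are vertices $y_0=0,y_1,\dots,y_k$ such that
\begin{enumerate}
\item[(i)] $e_i$ joins the $\tau_i$-open cluster $V_i$ of $y_{i-1}$ to $y_i\notin V_i$;
\item[(ii)] the $\tau_i$-open cluster of $y_i$ is not contained in $B(y_i,|y_i|/2)$;
\item[(iii)] a $q_n$-open path joins $y_k$ to a vertex of norm at least $2^n$.
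\end{enumerate}

\begin{proposition}\label{chain}
There is $\kappa>0$ with the following property. Let $n,k,U\ge0$, let $S$ be a finite set of scales, and let $(m_a)_{a\ge0}$ be nonnegative integers with sum $k$. Consider the event that there is an $n$-chain with $m_a$ edges of class $a$ for each $a$, for which no scale of $S$ is free, $S\cap[n,\infty)\subset J$, and $\sum_i(a(e_i)-b(e_i))^+\ge U$. Its probability is at most
\[
C^{k+1}\,\pi_{2^n}\,2^{-\kappa(|S|+U)}\prod_a\frac1{m_a!}.
\]
\end{proposition}

We will often sum this bound over all $(m_a)$ supported on a given set of $d$ classes. For every $\varepsilon>0$,
\begin{equation}\label{multi}
\sum_{(m_a)}\prod_a\frac1{m_a!}=\frac{d^k}{k!}\le C_\varepsilon^k\,2^{\varepsilon d}.
\end{equation}
The proof looks for arms in disjoint annuli, as in the moment bounds for critical clusters in \cite{KestenIIC,Kiss}. To keep the factorials we count unordered sets of edges.

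\begin{proof}
Fix a set $E$ of $k$ edges and prescribe a class $a(e)$ for each of them, with multiplicities $(m_a)$. The conditions $S\cap[n,\infty)\subset J$ and $\sum(a-b)^+\ge U$ depend only on these data, and we assume that they hold.

\medskip\noindent\textit{Step 1: the order of the edges is forced.}
In a chain, both ends of every $e_j$ with $j>i$ lie in the $\tau_i$-open cluster of $y_i$, which is disjoint from $V_i$. The edges $e_j$ with $j\le i$ are not $\tau_i$-open. So $V_i$ is the $\tau_i$-open cluster of $y_{i-1}$ in the lattice with $E$ removed, and $e_i$ is the only edge of $E\setminus\{e_1,\dots,e_{i-1}\}$ that touches it. By induction, the weights off $E$ and the numbers $\tau_1>\dots>\tau_k$ determine which edge carries which number. Given the weights off $E$, the probability that $E$ is a chain with the prescribed classes is therefore at most
\begin{equation}\label{weights}
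\prod_a|I_a|^{m_a}/m_a!\,.
\end{equation}

\medskip\noindent\textit{Step 2: disjoint annuli.}
Represent $e\in E$ by a point located at $e_x$, and add one more point, the root, located at $0$. Different points may have the same location. Order the points by \emph{seniority}: first the root, then by increasing class, with ties broken by a fixed order of the edges. Let $X_{-1}$ be the set of all points. For $s\ge0$, form $X_s$ by going through $X_{s-1}$ in order of seniority and keeping a point if it is at distance at least $2^s$ from all points already kept.

For a point $u$ other than the root, let $s(u)$ be the first $s$ with $u\notin X_s$. Then $s(u)\le b(u)+1$, and $u$ has a senior \emph{parent} in $X_{s(u)}$ at distance less than $2^{s(u)}$. Following parents, we see that
\begin{equation}\label{net}
\text{each point is at distance less than $2^{s+1}$ from an equal or senior point of $X_s$.}
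\end{equation}

Consider the pairs $(u,s)$ with $s\ge0$ and $u\in X_{s+4}$. Call such a pair \emph{clean} if $s\ge4$ and no point has its distance from $u$ in $[2^{s-2},2^{s+3}]$. We need three facts.

(a) \emph{At most $Ck$ pairs with $u$ different from the root are not clean.} If $s\ge4$ and $(u,s)$ is not clean, then \eqref{net} gives $v\in X_{s-4}$ with $0<|v-u|<2^{s+4}$. Hence $s-3\le s(v)\le s+4$. Given $v$, there are eight choices of $s$, and then boundedly many choices of $u$ because $X_{s+4}$ is $2^{s+4}$-separated.

(b) \emph{If $(u,s)$ and $(v,t)$ are clean and $u\ne v$, then $\Ann(u;2^s,2^{s+1})$ and $\Ann(v;2^t,2^{t+1})$ are disjoint, boundaries included.} Suppose that $t\le s$ and that they meet. Then $|u-v|\le2^{s+2}$, so $|u-v|<2^{s-2}$ by cleanness. Also $|u-v|\ge2^{t+4}$. Thus $B(v,2^{t+1})\subset B(u,2^{s-1})$, a contradiction.

(c) \emph{If $(u,s)$ is clean, then no point at distance less than $2^{s-2}$ from $u$ is senior to $u$.} Otherwise \eqref{net} gives a senior $v\in X_{s-2}$ with $|v-u|<2^s$. As $u\in X_{s-2}$, we have $|v-u|\ge2^{s-2}$, which contradicts cleanness.

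\medskip\noindent\textit{Step 3: four arms around the edges.}
Suppose that $E$ is a chain. Let $u$ be a point of class $a$, and let $[s_1,s_2]$ be a maximal interval of scales $s$ for which $(u,s)$ is clean. The annulus $\Ann(u;2^{s_1},2^{s_2+1})$ contains no edge of $E$. Let $e_i$ be the first edge of the chain in its hole. By (c), $e_i$ has class $a$. The vertex $y_{i-1}$ lies beyond the outer boundary, so $V_i$ crosses the annulus. The $\tau_i$-open cluster of $y_i$ crosses it too, by (ii) and because $|u|\ge2^{s_2+4}$. These two clusters are distinct. So the annulus has four alternating arms, two $q_a$-open and two $q_{a+1}$-closed.

Put $g_a(s)=\alpha(2^s)2^{-10(s-a)^+}$. This four-arm event has probability at most $Cg_a(s_2+1)/g_a(s_1)$: use (P4) up to radius $2^a$, and (P2) with (P3) beyond it. Since $g_a(s+1)/g_a(s)\ge c$, fact (a) shows that the product of these probabilities over all $u$ and all intervals is at most
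\begin{equation}\label{four}
C^k\prod_u g_{a(u)}(s(u)).
\end{equation}

\medskip\noindent\textit{Step 4: one arm around the root.}
Let $J^+=\bigcup_u[a(u)\wedge b(u)-5,\,b(u)+5]\subset J$. We claim that
\begin{equation}\label{Jsize}
\begin{gathered}
|J^+|\le\sum_u(s(u)-a(u))^++Ck,\\
|J|\le\sum_u|s(u)-a(u)|+Ck,\qquad U\le\sum_u|s(u)-a(u)|+k.
\end{gathered}
\end{equation}
Let $v$ be the last point before the root on the line of parents starting at $u$. Then $a(v)\le a(u)$ and $b(u)\le s(v)$. So if $a(u)\le b(u)$, we have $[a(u),b(u)]\subset[a(v),s(v)]$. If $b(u)<a(u)$, then $[b(u),a(u)]\subset[s(u)-1,a(u)]$. This proves \eqref{Jsize}.

The scales of $[4,n)\setminus J^+$ are clean for the root and form at most $k+1$ intervals. Let $[s_1,s_2]$ be one of them. Then $\Ann(2^{s_1},2^{s_2+1})$ has a $q_{s_2+1}$-open crossing. Indeed, if the whole chain lies in the hole, this follows from (iii). Otherwise let $e_i$ be the first edge not in the hole. The cluster $V_i$ crosses the annulus, and $a(e_i)>s_2$ because $b(e_i)>s_2$ and $s_2\notin J^+$.

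Moreover, these intervals contain at least $|S|-|J|-4$ scales of $S\setminus J$, and for each of them $A_s$ has no $p_c$-open circuit. Choose $\kappa\le\eta/2$ so that each $A_s$ lacks such a circuit with probability at most $2^{-\kappa}$. By the FKG inequality, independence and (P1), the events of this step occur together with probability at most
\begin{equation}\label{one}
C^{k+1}\pi_{2^n}\,2^{|J^+|/2}\,2^{-\kappa(|S|-|J|)}.
\end{equation}

By (b), the events found in different annuli are independent, and none of them involves the weights on $E$. We may therefore multiply \eqref{weights}, \eqref{four} and \eqref{one}. By (P3), $|I_a|\le C4^{-a}/\alpha(2^a)$, and so
\[
|I_a|\,g_a(s)\,2^{(s-a)^+/2+2\kappa|s-a|}\le C4^{-s}2^{-3\eta|s-a|}.
\]
With \eqref{Jsize}, the contribution of the labelled set $E$ is at most
\begin{equation}\label{perE}
C^{k+1}\pi_{2^n}2^{-\kappa(|S|+U)}\prod_a\frac1{m_a!}\ \prod_u4^{-s(u)}2^{-3\eta|s(u)-a(u)|}.
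\end{equation}

\medskip\noindent\textit{Step 5: summing over $E$.}
It remains to show that the last product in \eqref{perE} has sum at most $C^k$. Let $m_{a,s}$ be the number of points of class $a$ with $s(u)=s$, and let $n_{a,s}=\sum_{a'\le a,\,s'>s}m_{a',s'}$. Place the points in decreasing order of $s(u)$. A point counted by $m_{a,s}$ lies within distance $2^s$ of one of $1+n_{a,s}$ possible parents, all of which have been placed. So the number of labelled sets with a given array $(m_{a,s})$ is at most
\[
\prod_{a,s}\frac{\big(C4^s(1+n_{a,s})\big)^{m_{a,s}}}{m_{a,s}!}.
\]
To each factor with $m_{a,s}\ge1$ apply $x^m/m!\le t^{-m}e^{tx}$, with $x=1+n_{a,s}$ and $t=t_{a,s}=\varepsilon2^{-\eta|s-a|}$. We have
\[
\sum_{a,s}t_{a,s}n_{a,s}
=\varepsilon\sum_u\ \sum_{a\ge a(u),\ s<s(u)}2^{-\eta|s-a|}
\le C\varepsilon\sum_u\big(1+(s(u)-a(u))^+\big).
\]
Fix $\varepsilon\le1$ with $e^{C\varepsilon}\le2^\eta$. The number of labelled sets is then at most $C^k\prod_u4^{s(u)}2^{2\eta|s(u)-a(u)|}$. Finally, the sum of $\prod_u2^{-\eta|s(u)-a(u)|}$ over all arrays with $\sum_sm_{a,s}=m_a$ is at most $\prod_a(\sum_s2^{-\eta|s-a|})^{m_a}\le C^k$.
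\end{proof}

The outlets of weight at least $p$ form an $\ell(p)$-chain with classes in $[0,\ell(p)]$. Proposition~\ref{chain} with $S=\emptyset$ and $U=0$, together with \eqref{multi} and (P1), gives
\begin{equation}\label{upper}
\P(N(p)=k)\le\theta(p)\,\frac{(C(\ell(p)+1))^k}{k!},\qquad k\ge0 .
\end{equation}

\subsection{A renewal equation}\label{secRenewal}

Open circuits were used in \cite{KZ,DS2} to decouple scales up to a small additive error. Such errors are too large for the events studied here, so we derive an exact equation.

A \emph{state of scale} $n\ge0$ is a triple $\xi=(n,\Gamma,w)$ of one of two kinds. Either $\Gamma$ is a circuit in $A_n$ and $p_c<w<q_n$, or $\Gamma=\infty$ and $\ell(w)=n$. The $\xi$-\emph{outlets} are the $\Gamma$-outlets of weight at least $w$, and $N_\xi$ is their number. Say that an edge $e$ is \emph{above} $s$ if $J(e)\subset(s,\infty)$ and \emph{below} $s$ if $J(e)\subset(-\infty,s)$. Edges above $s$ lie outside every circuit in $A_s$, and edges below $s$ lie inside.

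If $\Gamma$ is a circuit, let $\Adm_\xi$ be the event that all $\xi$-outlets are below $n$. If $\Gamma=\infty$, let it be the sure event. Define
\[
G_\xi(z)=\E[z^{N_\xi};\Adm_\xi],\qquad
F_\xi(z)=\frac{G_\xi(z)}{G_\xi(0)}=\sum_{k\ge0}f_k(\xi)z^k .
\]
Here $G_\xi(0)=\P(0\conn{w}\Gamma)\asymp\pi_{2^n}$. For $\xi=(\ell(p),\infty,p)$ we have $f_k(\xi)=\P(N(p)=k)/\theta(p)$. On $\Adm_\xi$ the $\xi$-outlets form an $n$-chain with classes in $[0,n]$, so
\begin{equation}\label{crude}
f_k(\xi)\le(C(n+1))^k/k!\,.
\end{equation}
We add a trivial state $\mathsf o$ of scale $-1$, with $F_{\mathsf o}=1$.

Suppose that $\Adm_\xi$ occurs and $N_\xi\ge1$. Let $\mu$ be the largest scale in $[0,n)$ that is free for the $\xi$-outlets and has one of them above it. Let $\Xi=(\mu,\gamma,w')$, where $\gamma$ is the outermost $p_c$-open circuit in $A_\mu$ and $w'$ is the largest weight of a $\xi$-outlet above $\mu$. This is a state of scale $\mu$. If there is no such scale, put $\mu=-1$ and $\Xi=\mathsf o$, and regard all the outlets as being above $\mu$. Let $\Irr_\xi$ be the event that, in addition, all $\xi$-outlets are above $\mu$. For $k\ge1$ and $m\ge-1$, define a measure on states of scale $m$ by
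\[
K_\xi^{k,m}(\cdot)=\P(\Irr_\xi,\ N_\xi=k,\ \mu=m,\ \Xi\in\cdot)\,/\,G_\xi(0).
\]
It vanishes for $m\ge n$. We put $K^{k,m}_{\mathsf o}=0$.

\begin{lemma}\label{renewal}
For every state $\xi$,
\begin{equation}\label{eqRenewal}
F_\xi(z)=1+\sum_{k\ge1}\sum_{m\ge-1}z^k\int F_\zeta(z)\,K_\xi^{k,m}(d\zeta).
\end{equation}
\end{lemma}

\begin{proof}
The events $\{N_\xi=0\}$ and $\{\mu=-1\}$ give the constant term and the terms with $m=-1$. Fix $m\in[0,n)$ and a circuit $\gamma\subset A_m$. Let $Q$ be the event that
\begin{itemize}
\item[-] $\gamma$ is the outermost $p_c$-open circuit in $A_m$;
\item[-] there are $\xi$-outlets outside $\gamma$, and they are all above $m$ (and below $n$, if $\Gamma\ne\infty$);
\item[-] no scale in $(m,n)$ that is free for these outlets has one of them above it.
\end{itemize}
By Lemma~\ref{split}, the event $Q$, these outlets and their largest weight $w'$ are determined by the weights on and outside $\gamma$. The remaining $\xi$-outlets are the $\zeta$-outlets, where $\zeta=(m,\gamma,w')$. Hence $Q\cap\Adm_\zeta$ is exactly the event that $\Adm_\xi$ occurs and $\mu=m$, with circuit $\gamma$. Integrating $z^{N_\zeta}$ on $\Adm_\zeta$ over the weights inside $\gamma$ gives $G_\zeta(0)F_\zeta(z)$. The factor $G_\zeta(0)$ is the conditional probability that there is no $\xi$-outlet inside $\gamma$, which on $Q$ is the event $\Irr_\xi$. Summing over $m$ and $\gamma$ gives \eqref{eqRenewal}.
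\end{proof}

The kernel at scale $m$ depends very little on a state of much larger scale. We write $\|\cdot\|$ for the total variation norm.

\begin{lemma}\label{kernel}
For $k\ge1$ and states $\xi,\xi'$ of scales $n,n'$,
\[
\|K_\xi^{k,m}\|\le C^k,\qquad
\|K_\xi^{k,m}-K_{\xi'}^{k,m}\|\le C^k2^{-c(n\wedge n'-m)}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: localization.}
Let $\xi=(n,\Gamma,w)$. On $\Irr_\xi$, let $\nu$ be the smallest free scale in $(\mu,n)$, or $n$ if there is none. If $\nu<n$, all $\xi$-outlets are below $\nu$, by the maximality of $\mu$. In either case their classes lie in $(\mu,\nu]$, and no scale in $(\mu,\nu)$ is free. Proposition~\ref{chain} and \eqref{multi} give
\begin{equation}\label{span}
\P(\Irr_\xi,\ N_\xi=k,\ \mu=m,\ \nu=m+d)\le C^k\pi_{2^n}2^{-\kappa d/2}.
\end{equation}
Summing over $d$ proves the first bound. For the second we may assume that $h=\lfloor(n\wedge n'-m)/4\rfloor$ is large. By \eqref{span}, we may also discard the event $\{\nu>m+h\}$.

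Fix a measurable set $\mathcal Y$ of states of scale $m$. Let $m_1=m+2h$ and $m_2=m_1+\lceil\varepsilon h\rceil$, where $\varepsilon\in(0,1)$ is a small constant chosen in Step 3. Let $\Delta$ be $\infty$ or a circuit outside $B(2^{m_1})$, and let $v\in\{p_c,w\}$. Define $E_k(\Delta,v)$ to be the event that exactly $k$ of the $\Delta$-outlets have weight at least $v$ and that, for these outlets,
\begin{itemize}
\item[-] the smallest free scale $\nu>m$ is at most $m+h$, and they are all below $\nu$;
\item[-] if $m\ge0$, then $m$ is free and they are all above $m$;
\item[-] the associated state of scale $m$ belongs to $\mathcal Y$.
\end{itemize}
Then $E_k(\Gamma,w)$ is the event $\{\Irr_\xi,\,N_\xi=k,\,\mu=m,\,\nu\le m+h,\,\Xi\in\mathcal Y\}$. We also put $E_0(\Delta,v)=\{0\conn{v}\Delta\}$.

\medskip\noindent\textit{Step 2: replacing $w$ by $p_c$.}
Let $D_\Delta$ be the event that $\Delta$ is the outermost $p_c$-open circuit in $\Ann(2^{m_1},2^{m_2})$ and that $\Delta\conn{w}\Gamma$. We claim that, for $k\ge0$,
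\begin{equation}\label{replace}
\P(E_k(\Gamma,w))=\sum_\Delta\P(D_\Delta)\,\P(E_k(\Delta,p_c))+O(C^{k+1}\pi_{2^n}2^{-ch}).
\end{equation}
If $E_k(\Gamma,w)$ occurs and this annulus has no $p_c$-open circuit, then no scale of $S=[m_1,m_2)$ is free. The $k$ classes lie in a set of size $h$. By Proposition~\ref{chain} and \eqref{multi}, this case falls within the error term.

If the outermost circuit exists and is $\Delta$, then by Lemma~\ref{split} the event $E_k(\Gamma,w)$ is equivalent to $D_\Delta\cap E_k(\Delta,w)$. Edges below $m+h$ are heavier than $w$, so $E_k(\Delta,p_c)\subset E_k(\Delta,w)$. On the difference of these two events there is a $(k+1)^{st}$ $\Delta$-outlet $e$, with weight in $(p_c,w)$. It has $a(e)\ge n$ and $b(e)\le m_2$. On $D_\Delta$, the first $k+1$ of the $\Delta$-outlets form an $n$-chain; condition (ii) holds because each cluster concerned contains the circuit $\Delta$. When $a(e)=a$, apply Proposition~\ref{chain} with $S=[m_2,a]\subset J(e)$. The total probability of the difference is at most
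\[
\sum_{a\ge n}C^{k+2}\pi_{2^n}2^{-\kappa(a-m_2)}\frac{h^k}{k!}\le C^{k+1}\pi_{2^n}2^{-ch},
\]
since $n-m_2\ge h$. Finally, $E_k(\Delta,p_c)$ depends only on the weights inside $\Delta$, so it is independent of $D_\Delta$. This proves \eqref{replace}.

\medskip\noindent\textit{Step 3: removing the dependence on $\Delta$.}
Let $k\ge1$. Decompose $E_k(\Delta,p_c)$ according to $\nu$ and to the innermost $p_c$-open circuit $\sigma$ in $A_\nu$. There is no $\Delta$-outlet outside $\sigma$. By Lemma~\ref{split}, this means that $\sigma\conn{p_c}\Delta$, and then the $\Delta$-outlets are the $\sigma$-outlets. All the other requirements concern the weights on and inside $\sigma$. Thus
\[
\P(E_k(\Delta,p_c))=\sum_{\sigma\subset B(2^{m+h+1})}c_\sigma\,\P_{cr}(\sigma\leftrightarrow\Delta),
\]
where the numbers $c_\sigma\ge0$ depend on neither $\Delta$ nor $\xi$. If $\varepsilon$ is small, Lemma~\ref{ratio} gives
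\[
\P(E_k(\Delta,p_c))=\lambda\,\P(E_0(\Delta,p_c))\,(1+O(2^{-ch})),
\]
with $\lambda$ depending only on $k,m,h$ and $\mathcal Y$. Insert this in \eqref{replace} and compare with the case $k=0$ of \eqref{replace}. We obtain
\[
\P(E_k(\Gamma,w))/G_\xi(0)=\lambda(1+O(2^{-ch}))+O(C^k2^{-ch}).
\]
The left side is at most $C^k$, so $\lambda\le C^k$. The same formula holds for $\xi'$ with the same $\lambda$, and all errors are uniform in $\mathcal Y$. This proves the second bound.
\end{proof}

Put $\Lambda_\xi=f_1(\xi)$. By \eqref{eqRenewal}, $\Lambda_\xi=\sum_m\|K_\xi^{1,m}\|$. So for states of scales $n\ge n'$, Lemma~\ref{kernel} gives
\begin{equation}\label{Lambda}
-C\le\Lambda_\xi-\Lambda_{\xi'}\le C(1+n-n').
\end{equation}
Comparing with the state $(\ell(p),\infty,p)$ for $p=p_{2^n}$, we see that $\Lambda_\xi\asymp n$ for all states of large scale $n$.

\subsection{The generating function}

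The induction in the next proof is of the kind used to show that partition functions do not vanish; see \cite{Dobrushin}.

\begin{lemma}\label{zerofree}
There is $z_0>0$ such that, for every state $\xi$ of scale $n$, the function $F_\xi$ has no zeros in $\{|z|\le z_0\}$ and satisfies $|\ln F_\xi|\le n+1$ there.
\end{lemma}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{kernel}. Fix $\delta\in(0,1/2)$ with $(1-\delta)^{-1}\le2^{c/2}$. We show by induction on $n\ge0$ that, for $|z|\le z_0$,
\begin{equation}\label{induct}
|F_\xi(z)-F_{\xi'}(z)|\le\delta|F_{\xi'}(z)|\quad\text{for all $\xi$ of scale $n$ and $\xi'$ of scale $n-1$.}
\end{equation}
Assume this for all smaller $n$. Then every state $\zeta$ of scale $m\le n-1$ satisfies
\[
|F_\zeta(z)|\le3\cdot2^{c(n-1-m)/2}|F_{\xi'}(z)|.
\]
For $m<n-1$ this follows by passing through the intermediate scales. For $m=n-1\ge0$, compare both states with one of scale $n-2$. Subtracting the two instances of \eqref{eqRenewal} and using Lemma~\ref{kernel}, we get, for small $|z|$,
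\[
|F_\xi(z)-F_{\xi'}(z)|\le\sum_{k\ge1}(C|z|)^k\sum_{m=-1}^{n-1}3\cdot2^{-c(n-1-m)/2}|F_{\xi'}(z)|
\le C'|z|\,|F_{\xi'}(z)|.
\]
The constant $C'$ does not depend on $n$, so \eqref{induct} holds if $z_0$ is small. Since $F_{\mathsf o}=1$, the function $F_\xi$ is a product of $n+1$ analytic factors, each within $\delta$ of $1$.
\end{proof}

\begin{lemma}\label{coeff}
There is $\varepsilon_1>0$ such that, for every state $\xi$ of large enough scale and $1\le k\le\varepsilon_1\Lambda_\xi$,
\[
f_k(\xi)=\frac{\Lambda_\xi^k}{k!}\exp\{O(k^2/\Lambda_\xi)\}.
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\xi$ and $\Phi(z)=\ln F_\xi(z)=\sum_{j\ge1}d_jz^j$. The $d_j$ are real and $d_1=\Lambda$. By Lemma~\ref{zerofree} and Cauchy's estimate, $|d_j|\le C\Lambda z_0^{-j}$. If $\varepsilon_1$ is small, the equation $\rho\Phi'(\rho)=k$ has a solution $\rho=(k/\Lambda)(1+O(k/\Lambda))$, and $\Phi(\rho)=k+O(k^2/\Lambda)$. Cauchy's formula gives
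\[
f_k(\xi)=e^{\Phi(\rho)}\rho^{-k}\,\frac1{2\pi}\int_{-\pi}^{\pi}e^{\Psi(\varphi)}\,d\varphi,
\]
where
\[
\Psi(\varphi)=\sum_{j\ge1}d_j\rho^j(e^{ij\varphi}-1-ij\varphi)
=k(e^{i\varphi}-1-i\varphi)+O(k^2\varphi^2/\Lambda).
\]
The main term of $\Psi$ has real part at most $-ck\varphi^2$. For small $\varepsilon_1$, dropping the error term therefore changes the integral by at most $C(k^2/\Lambda)\int\varphi^2e^{-ck\varphi^2/2}d\varphi\le C(k/\Lambda)k^{-1/2}$. Without the error term, the normalized integral equals $e^{-k}k^k/k!\asymp k^{-1/2}$. Since $e^{\Phi(\rho)}\rho^{-k}=e^k(\Lambda/k)^ke^{O(k^2/\Lambda)}$, the lemma follows.
\end{proof}

This proves \eqref{main} for $k\le\varepsilon_1\Lambda(p)$. For larger $k$ the upper bound is \eqref{upper}, and it remains to prove the lower bound.

\subsection{Lower bound}

We place the outlets one after another in a corridor. Each of them is produced by a four-arm construction, as in \cite{DSV,DS}.

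Let $\delta_0$ be a small fixed power of $2$. Let $\delta_0\ge\delta_1\ge\dots\ge\delta_h$ be powers of $2$ with $\delta_{i+1}\ge\delta_i/2$ for $i\ge1$. Put $r_i=L(p_c+\delta_i)$, $t_i=10(r_1+\dots+r_i)$ and $z_i=(t_i,0)$. Let $M\subset\{1,\dots,h\}$, and let $m_\delta$ be the number of $i\in M$ with $\delta_i=\delta$.

\begin{lemma}\label{corridor}
The following event has probability at least $c^h/\prod_\delta m_\delta!$. There is a $p_c$-open circuit $\gamma$ in $B(r_1)$, and the outlets outside $\gamma$ of weight at least $p_c+\delta_h/4$ consist of one edge in each box $B(z_i,r_i)$, $i\in M$, with weight in $(p_c+\delta_i/2,\,p_c+\delta_i)$. If $\delta_1=\delta_0$, we may also require all edges of $B(r_1)$ to be $p_c$-open.
\end{lemma}

\begin{proof}
By (P3), $r_i\le r_{i+1}\le Cr_i$. Let $\rho(x)$ equal $r_i$ on $[t_i-3r_i,t_i+3r_i]$, be linear between these intervals, and be constant before the first one and after the last. Define
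\begin{align*}
Z_{\rm op}&=\{(x,y):x\ge-r_1,\ |y|\le\rho(x)\}\cup\{x>t_h+3r_h\},\\
Z_{\rm cl}&=\{-3r_1\le x\le t_h+2r_h,\ 2\rho(x)<|y|\le3\rho(x)\}\cup\{-3r_1\le x<-2r_1,\ |y|\le3r_1\},
\end{align*}
and remove from $Z_{\rm op}$ the \emph{cores} $B(z_i,2r_i)$, $i\in M$.

For $i\in M$, fix an edge $e_i$ of $B(z_i,r_i)$ and require the four arms of (P4) in $B(z_i,3r_i)$, with $v=p_c+\delta_i$. We also require crossings of rectangles that glue these arms together as follows.
\begin{itemize}
\item[-] In $Z_{\rm op}$, $p_c$-open crossings form a circuit $\gamma\subset B(r_1)$ and link it to the successive open arms along the corridor.
\item[-] In $Z_{\rm op}$, a $(p_c+\delta_h/4)$-open path continues from the end of the corridor to infinity.
\item[-] In $Z_{\rm cl}$, closed dual crossings form two walls, joined at the left end and attached to all the closed arms. For each $i$, the part of the walls to the left of $t_i+r_i$ is $(p_c+\delta_i)$-closed.
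\end{itemize}
The path to infinity has probability at least $c$, by RSW and (P2). The rest consists of $O(h)$ crossings, each of probability at least $c$. Given the weights in the cores, all our events are decreasing in the weights of $Z_{\rm op}$ and increasing in those of $Z_{\rm cl}$. By the FKG inequality, they occur together with probability at least $c^h\prod_{i\in M}\alpha(r_i)$. If $\delta_1=\delta_0$, opening $B(r_1)$ costs only another constant factor.

These events do not involve the weights $\tau_{e_i}$. We require those weights to lie in the stated intervals and to decrease with $i$, which has probability $\prod_{i\in M}(\delta_i/2)/\prod_\delta m_\delta!$. Different choices of $(e_i)$ give disjoint events. Indeed, the horizontal crossing of $B(z_i,3r_i)$ through one choice must meet the vertical dual crossing through another, and the weights allow this only if the two edges coincide. Summing over the choices and using $\delta_ir_i^2\alpha(r_i)\asymp1$ gives the stated probability.

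On this event there is a path from $\gamma$ to infinity whose only edges of weight at least $p_c+\delta_h/4$ are the $e_i$, in decreasing order of weight. Each $e_i^*$ is the lightest edge of a dual circuit that encloses the part of the path before $e_i$. So $W_\infty=\tau_{e_i}$ between $e_i$ and the preceding such edge (or $\gamma$), and the $e_i$ are successive outlets.
\end{proof}

Now let $k\ge\varepsilon_1\Lambda(p)$. Choose $\delta_1=\delta_0$, and $\delta_h$ with $\delta_h/4\le p-p_c<\delta_h/2$. There are $d\asymp\Lambda(p)$ powers of $2$ in $[\delta_h,\delta_0]$. Distribute $k$ indices of $M$ among them as evenly as possible, and add one index outside $M$ for each power. Then $h=k+d\le Ck$ and $m_\delta\le Ck/\Lambda(p)$. Lemma~\ref{corridor} gives
\[
\P(N(p)=k)\ge\big(c\Lambda(p)/k\big)^k\ge\theta(p)\,(c'\Lambda(p))^k/k!\,.
\]
This completes the proof of \eqref{main}. Formula \eqref{main2} follows by summing, because
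\[
\frac{\Lambda^{k-1}}{(k-1)!}\le\sum_{j<k}\frac{\Lambda^j}{j!}\le\frac{(\Lambda+k)^{k-1}}{(k-1)!}\le\frac{\Lambda^{k-1}}{(k-1)!}\,e^{k^2/\Lambda}.
\]
Theorem~\ref{thmTau} is proved. \qed

\section{Proof of Theorem~\ref{thmPonds}}\label{secPonds}

Put $n=\lfloor\log r\rfloor$, $v=r^2\pi_r$, $\Lambda=\Lambda(p_r)$, $\beta_k=\Lambda^{k-1}/(k-1)!$ and $a_k=\ell(\hat\tau_k)$. Throughout, $k=o(n)$. By \cite{BJV}, both denominators in the theorem are of order $\pi_r$.

\medskip\noindent\textit{Step 1: events decided outside a circuit.}
Let $0\le t\le n$. Call a sequence of events $T_j\subset\{a_j\ge t\}$, $j\ge1$, \emph{$t$-outer} if it has the following property. Whenever $\gamma\subset B(2^t)$ is a $p_c$-open circuit and $\hat e_j$ is the $i^{th}$ outlet outside $\gamma$, the occurrence of $T_j$ depends only on $i$, $\gamma$ and the weights outside $\gamma$. Suppose also that every $T_j$ is contained in an event $H$ that depends only on the edges outside $B(2^t)$; the sure event is allowed.

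Let $\mu_j$ be the largest scale less than $t$ that is free for the first $j$ outlets, or $-1$ if there is none. On $T_j$, the edge $\hat e_j$ is above $\mu_j$. Define the state $\Xi_j$ of scale $\mu_j$ as in Section~\ref{secRenewal}, and let $T_j^\circ$ be the event that $T_j$ occurs and the first $j$ outlets are all above $\mu_j$. Note that $T_1^\circ=T_1$. Decompose $T_k$ according to the circuit of $\Xi_k$ and the number $j$ of the first $k$ outlets that lie outside it. As in Lemma~\ref{renewal},
\begin{equation}\label{transfer}
\P(T_k)=\sum_{j=1}^k\E\big[f_{k-j}(\Xi_j);\,T_j^\circ\big].
\end{equation}

On $T_j^\circ\cap\{\mu_j=m,\ a_j=a\}$, the first $j$ outlets form an $a$-chain with classes in $(m,a]$, and no scale in $(m,t)$ is free. By Proposition~\ref{chain}, \eqref{multi} and (P1),
\[
\P(T_j^\circ,\mu_j=m)\le\sum_{a\ge t}C^j\pi_{2^a}2^{-\kappa(t-m)}\frac{(a-m)^j}{j!}\le C^j\pi_{2^t}2^{-c(t-m)}.
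\]
The event on the left also implies $H$ and, if $m\ge0$, the independent event $\{0\conn{q_m}\partial B(2^m)\}$. So its probability is at most $C\P(H)\pi_{2^t}2^{(t-m)/2}$. A weighted geometric mean of the two bounds gives
\begin{equation}\label{mass}
\P(T_j^\circ,\mu_j=m)\le C^j\pi_{2^t}\P(H)^c\,2^{-c(t-m)}.
\end{equation}

Next, for $i<k$ and every state $\zeta$ of scale $m\le n$,
\[
f_i(\zeta)\le e^{Ck^2/n}\Lambda^i/i!\,.
\]
For $m\le\delta n$, with $\delta$ a small constant, this follows from \eqref{crude}. For larger $m$ it follows from Lemma~\ref{coeff} and \eqref{Lambda}. The same two results give $f_{k-1}(\zeta)\ge\beta_ke^{-Ck^2/n-o(1)}$ when $n-m\le n^{1/4}$. Since $\Lambda^{k-j}/(k-j)!\le\beta_k(k/\Lambda)^{j-1}$ and $k/\Lambda\to0$, we deduce from \eqref{transfer} and \eqref{mass} that
\begin{equation}\label{Tup}
\P(T_k)\le\beta_ke^{Ck^2/n}\big(\P(T_1)+o(1)\,\pi_{2^t}\P(H)^c\big)\le C\beta_ke^{Ck^2/n}\pi_{2^t}\P(H)^c,
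\end{equation}
uniformly in $t$. If $n-t$ stays bounded, the term $j=1$ also gives
\begin{equation}\label{Tlow}
\P(T_k)\ge\beta_ke^{-Ck^2/n}\big(\P(T_1)-o(\pi_r)\big).
\end{equation}

\medskip\noindent\textit{Step 2: exceptional events.}
For $0\le s<n$, let $s'=\lceil(n+s)/2\rceil$. Let $H_s$ be the event that at least one of the following holds.
\begin{itemize}
\item[-] For some $l\ge s'$, the annulus $\Ann(2^l,2^{l+2})$ contains a $q_{s+1}$-closed dual path of diameter at least $2^{l-1}$.
\item[-] When all edges meeting $B(2^s)$ are declared open, some $q_s$-open cluster has more than $2^{-(n-s)/4}v$ vertices in $\Ann(2^{s+1},2^{s'+1})$.
\end{itemize}
This event depends only on the edges outside $B(2^s)$. The first alternative is bounded by (P2). In the second, the FKG inequality lets us add a $q_s$-open circuit in $A_s$ at constant cost, and the vertices concerned then lie in a true cluster. By (P1), $4^{s'}\pi_{2^s}\le C2^{-(n-s)/2}v$. Using (P5), we obtain $\P(H_s)\le C\exp(-c2^{(n-s)/4})$.

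Fix a large integer $D$, let $n_0=n-D$, and put $\Bad_k=\bigcup_{s<n_0}(H_s\cap\{a_k\ge s\})$. The sequence $H_s\cap\{a_j\ge s\}$ is $s$-outer. By \eqref{Tup} and (P1),
\begin{equation}\label{bad}
\P(\Bad_k)\le\delta_D\,\beta_ke^{Ck^2/n}\pi_r,\qquad\text{where $\delta_D\to0$ as $D\to\infty$.}
\end{equation}

Suppose that $\Bad_k$ does not occur, and let $\varepsilon=C2^{-D/4}$ with $C$ large enough. For each $s\le a_k$ with $s<n_0$, the pond $\hat V_k$ has at most $2^{-(n-s)/4}v$ vertices in $\Ann(2^{s+1},2^{s'+1})$. If $a_k\ge n_0$, it follows for large $r$ that $|\hat V_k\cap B(2^{n_0})|\le\varepsilon v$. If $a_k=s<n_0$, the outer boundary of the first $k$ ponds is a $q_{s+1}$-closed dual circuit. As $H_s$ fails, $\hat R_k<2^{s'+1}\le r$, and then $|\hat V_k|\le\varepsilon v$.

\medskip\noindent\textit{Step 3: reduction to the first pond.}
The sequence $T_j=\{a_j\ge n_0,\ \hat R_j\ge r\}$ is $n_0$-outer by Lemma~\ref{split}, and
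\[
T_k\subset\{\hat R_k\ge r\}\subset T_k\cup\Bad_k .
\]
Use these inclusions for $k$ and for $1$, apply \eqref{Tup}--\eqref{bad}, and let $r\to\infty$ and then $D\to\infty$. This proves the statement about radii.

For the volumes, the sequence $T_j(u)=\{a_j\ge n_0,\ |\hat V_j\setminus B(2^{n_0})|\ge u\}$ is $n_0$-outer for every $u$, and
\[
T_k(v)\subset\{|\hat V_k|\ge v\}\subset T_k((1-\varepsilon)v)\cup\Bad_k .
\]
Moreover,
\[
\P(|\hat V_1|\ge(1+\varepsilon)v)-\P(\Bad_1)\le\P(T_1(v))\le\P(T_1((1-\varepsilon)v))\le\P(|\hat V_1|\ge(1-\varepsilon)v).
\]
The same argument therefore applies once we know that
\begin{equation}\label{anti}
\lim_{\varepsilon\downarrow0}\ \limsup_{r\to\infty}\ \pi_r^{-1}\,\P\big(\big||\hat V_1|-v\big|\le\varepsilon v\big)=0 .
\end{equation}

\medskip\noindent\textit{Step 4: proof of \eqref{anti}.}
We adapt the method used by van den Berg and Conijn \cite{BC} for critical clusters. In this step $\varepsilon$ is no longer tied to $D$. Choose $D$ and then $D'$ large. By Step 2 and \eqref{mass}, at the cost of an arbitrarily small multiple of $\pi_r$, we may restrict to the event $\{a_1\ge n_0,\ \mu_1\ge n-D'\}$, where $\mu_1$ is defined with $t=n_0$. This event has probability at most $C_D\pi_r$.

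Condition on $\Xi_1=(m,\gamma,w)$ and on the weights outside $\gamma$. The $w$-open edges inside $\gamma$ form Bernoulli percolation conditioned on $\{0\conn{w}\gamma\}$. The volume $|\hat V_1|$ is a constant plus the number $Z$ of vertices inside $\gamma$ that are joined to $\gamma$. It suffices to show that the conditional probability that $Z$ lies in any given interval of length $2\varepsilon v$ is uniformly small.

Fix a large $M$. For $1\le i\le M$, let $\rho_i=2^{m-i-3}$ and $u_i=(12\rho_i,0)$, so that $B(u_i,2\rho_i)\subset A_{m-i}$. Let $\sigma_i$ be the outermost $w$-open circuit around $u_i$ in $\Ann(u_i;\rho_i,2\rho_i)$. Call $i$ \emph{good} if $\sigma_i$ exists and is joined to $\gamma$. On $\{0\conn{w}\gamma\}$, the index $i$ is good if some such circuit is joined within $A_{m-i}$ to a $w$-open circuit around the origin in $A_{m-i}$. Before conditioning, these $M$ events are independent and increasing in the open edges, and each has probability at least $c$. By the FKG inequality, the number of good indices dominates a binomial variable with parameters $M$ and $c$.

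Condition further on the circuits $\sigma_i$ and on the configuration off their interiors. This decides which indices are good, and whether $0\conn{w}\gamma$. Now $Z$ is a constant plus a sum of independent variables $Z_i$ over the good indices, where $Z_i$ counts the vertices inside $\sigma_i$ that are joined to $\sigma_i$.

Let $U_i$ be the event that at least $c\rho_i^2\pi_{\rho_i}$ vertices of $B(u_i,\rho_i/2)$ are joined to $\sigma_i$. Let $L_i$ be the event that $\Ann(u_i;\rho_i/2,\rho_i)$ contains a $w$-closed dual circuit around $u_i$. By (P5) and RSW, both have probability at least some $c_0>0$. By the FKG inequality, the configurations conditioned on $L_i$ and on $U_i$ can be coupled so that the first is contained in the second. In this coupling the two values of $Z_i$ always differ by at least $c\rho_i^2\pi_{\rho_i}$. Hence no shorter interval contains $Z_i$ with probability more than $1-c_0/2$. If $\varepsilon$ is small in terms of $M$ and $D'$, this applies to all intervals of length $2\varepsilon v$.

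Let $Q(Y)$ be the supremum of $\P(Y\in I)$ over intervals $I$ of that length. The Kolmogorov--Rogozin inequality \cite{Rogozin} states that
\[
Q\Big(\sum_iZ_i\Big)\le C\Big(\sum_i\big(1-Q(Z_i)\big)\Big)^{-1/2}.
\]
So the conditional probability in question is at most $CM^{-1/2}$. As $M$ is arbitrary, \eqref{anti} follows. \qed

\section{Proof of Theorem~\ref{thmAnn}}\label{secAnn}

\begin{proof}[Proof of upper bound]
We may assume that $t$ is large. Let $n=\lfloor\log r\rfloor$, $u=\lceil\sqrt t\,\rceil$ and $D=\lfloor\varepsilon t\log t\rfloor$, where $\varepsilon$ is a small constant. If $n\ge D$, let $\gamma$ be the outermost $p_c$-open circuit in $\Ann(2^{n-D},2^n)$. It exists except with probability $C2^{-cD}$. If $n<D$, let $\gamma=\{0\}$ and regard all outlets as lying outside $\gamma$.

An outlet of weight $q$ and the ponds before it produce a $q$-closed dual circuit, and the outlet is joined to infinity by a $q$-open path. By (P1) and (P2), the following statements therefore hold except with probability $C\exp(-c2^u)+C2^{-cD}\le Ct^{-ct}$:
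\begin{itemize}
\item[-] every outlet outside $\gamma$ has class at least $n-2D$;
\item[-] every outlet in $\Ann(r,2r)$ has class in $[n-u,n+D]$.
\end{itemize}
Let $E$ be the event that $\gamma$ exists, that these statements hold, and that $\mathbf O(r,2r)\ge t$. By Lemma~\ref{split}, given $\gamma$ it does not depend on the weights inside $\gamma$. Hence
\[
\P(E)\le\P(E,\ 0\conn{p_c}\gamma)/\pi_{2^n}.
\]

On the event on the right, the outlets of class at most $n+D$ form an $n'$-chain, where $n'=(n-2D)^+$. Their classes lie in a set of size at most $3D+1$. The outlets in $\Ann(r,2r)$ have $b(e)\le n+1$. So either at least $t/2$ edges of the chain have class in $[n-u,n+u]$, or $\sum_i(a(e_i)-b(e_i))^+\ge ut/2$. By (P1), $\pi_{2^{n'}}/\pi_{2^n}\le C2^D$. Summing Proposition~\ref{chain} over $k$ and $(m_a)$, we obtain
\[
\P(E)\le e^{CD}\Big(\sum_{j\ge t/2}\frac{(Cu)^j}{j!}+2^{-\kappa ut/2}\Big)\le e^{CD}\big(C/\sqrt t\big)^{t/2}.
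\]
For small $\varepsilon$ and large $t$, this is at most $t^{-t/8}$. This proves \eqref{annup}.
\end{proof}

\begin{proof}[Proof of lower bound]
If $r/t$ is large, (P3) gives a power of two $\delta\le\delta_0$ with $r/(Ct)\le L(p_c+\delta)\le r/(40t)$. Apply Lemma~\ref{corridor} with all $\delta_i$ equal to $\delta$ and with $h\le Ct$ large enough for the corridor to cross $\Ann(r,2r)$. Let $M$ consist of $t$ indices whose boxes lie in this annulus. We get $\P(\mathbf O(r,2r)\ge t)\ge c^t/t!\ge(c/t)^t$.
\end{proof}

It remains to deduce \eqref{annmom}. By \eqref{annup},
\[
\E\,\mathbf O(r,2r)^t\le C\sum_{j\ge1}j^{\,t-cj}\le(Ct/\log t)^t .
\]
In the other direction, take $j=\lceil t/\log t\rceil$ and $r\ge Cj$. Then $\E\,\mathbf O(r,2r)^t\ge j^t(c/j)^j\ge(c't/\log t)^t$. \qed

\end{document}
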